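\documentclass[12pt,reqno]{amsart}

\usepackage{geometry}
\usepackage{amssymb}
\usepackage{mathrsfs}

\def\cA{\mathscr{A}}
\def\cB{\mathscr{B}}
\def\cC{\mathscr{C}}
\def\cF{\mathscr{F}}
\def\cS{\mathscr{S}}
\def\cT{\mathscr{T}}
\def\cX{\mathscr{X}}
\def\cY{\mathscr{Y}}
\def\cZ{\mathscr{Z}}

\def\add{\operatorname{add}}
\def\Coker{\operatorname{Coker}}
\def\Ext{\operatorname{Ext}}
\def\id{\operatorname{id}}
\def\Image{\operatorname{Im}}
\def\Ker{\operatorname{Ker}}
\def\mod{\operatorname{mod}}
\def\TP{\mathsf{TorsPair}}

\numberwithin{equation}{section}

\newtheorem{Lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Remark}[Lemma]{Remark}
\newtheorem{ThmIntro}{Theorem}
\renewcommand{\theThmIntro}{\Alph{ThmIntro}}

\begin{document}

\setlength{\parindent}{0pt}
\setlength{\parskip}{7pt}

\title[Tilting proper abelian subcategories]{A short proof of the tilting theorem for proper abelian subcategories}
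\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{Happel--Reiten--Smal\o\ tilting, proper abelian subcategory, torsion pair}

\subjclass[2020]{18E10, 18E40, 18G80}

\begin{abstract}
J\o rgensen extended Happel--Reiten--Smal\o\ tilting from hearts of $t$-structures to proper abelian subcategories of triangulated categories. We give a short, self-contained proof of his theorem.

\medskip
\noindent
The proof uses no theory of exact categories and no Krull--Schmidt property, and it needs three vanishing negative self extensions instead of four.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}
\label{sec:introduction}

This paper gives a short proof of the main theorem of \cite{Jor}, which extends Happel--Reiten--Smal\o\ tilting \cite{HRS} to the following class of subcategories. Throughout, $\cC$ is a triangulated category with suspension $\Sigma$. Further notation is explained in Section \ref{sec:setup}.

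\begin{Definition}
[{see \cite[def.\ 0.1]{Jor}, \cite{JorSMS}}]
\label{def:proper}
An additive, extension closed subcategory $\cA \subseteq \cC$ is {\em proper abelian} if it is an abelian category whose short exact sequences are precisely the short triangles with all three terms in $\cA$.
\end{Definition}

Closure under extensions is not written into \cite[def.\ 0.1]{Jor}, but it is a tacit assumption there: see \cite[lem.\ 4.3(i)]{Jor} and item (d) in the proof of \cite[thm.\ B]{Jor}. The theorem is false without it, as Remark \ref{rmk:extensions} shows.

The statement involves two more notions from \cite{Jor}. In both, $n$ is a positive integer or $\infty$, and we set $\infty - 1 = \infty$.

\begin{Definition}
\label{def:E}
{\em Condition $E_n$} on a subcategory $\cA \subseteq \cC$ says that $\cC( \Sigma^j\cA,\cA ) = 0$ for each integer $j$ with $1 \leqslant j \leqslant n$.
\end{Definition}

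\begin{Definition}
\label{def:interval}
For proper abelian subcategories $\cB'$ and $\cB$, the notation $\cB' \preccurlyeq \cB$ means
\[
  \cB' \subseteq \cB * \Sigma^{-1}\cB
  \quad\mbox{and}\quad
  \cB \subseteq \Sigma\cB' * \cB'.
\]
The {\em interval} $[ \cA,\Sigma\cA ]_n$ consists of the proper abelian subcategories $\cB$ which satisfy $E_n$ and $\cA \preccurlyeq \cB$.
\end{Definition}

Order the class $\TP( \cA )$ of torsion pairs in $\cA$ by setting $( \cT',\cF' ) \sqsubseteq ( \cT,\cF )$ when $\cF' \subseteq \cF$. We will prove the following.

\begin{ThmIntro}
\label{thm:tilting}
Let $3 \leqslant n \leqslant \infty$, and let $\cA \subseteq \cC$ be a proper abelian subcategory satisfying $E_n$. The formulae
\[
  \Phi( \cT,\cF ) = \Sigma\cF * \cT
  \;\;,\;\;
  \Psi( \cB ) = ( \cA \cap \cB,\cA \cap \Sigma^{-1}\cB )
\]
define mutually inverse isomorphisms of partially ordered classes between $\big( \TP( \cA ),\sqsubseteq \big)$ and $\big( [ \cA,\Sigma\cA ]_{n-1},\preccurlyeq \big)$.
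\end{ThmIntro}

The case where $\cC$ is Krull--Schmidt and $n \geqslant 4$ is \cite[thm.\ B]{Jor}. The main task is to show that $\cB = \Sigma\cF * \cT$ is proper abelian, and as in \cite{Jor} this is done with a criterion.

\begin{ThmIntro}
\label{thm:criterion}
An extension closed subcategory $\cB \subseteq \cC$ which satisfies $E_2$ and $\cB * \Sigma\cB \subseteq \Sigma\cB * \cB$ is proper abelian. In particular, it is closed under direct summands.
\end{ThmIntro}

This is one implication of \cite[thm.\ D]{Jor}, except that closure under direct summands has moved from the hypotheses to the conclusion. Our proof of Theorem \ref{thm:tilting} is simpler than the original in three places.

First, we verify $\cB * \Sigma\cB \subseteq \Sigma\cB * \cB$ by reordering the factors of $\Sigma\cF * \cT * \Sigma^2\cF * \Sigma\cT$, see \eqref{equ:sorting}. In \cite{Jor} the same moves are made after $\cT$ and $\cF$ have been enlarged to $\cA$. This only leads to $\Sigma^2\cB * \Sigma\cB * \cB * \Sigma^{-1}\cB$, and the outer factors must then be removed using a further lemma and a result of Iyama and Yoshino on Krull--Schmidt categories \cite[prop.\ 2.1(1)]{IY}. If $\cT$ and $\cF$ are kept, the extra factors never appear.

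Secondly, we prove the criterion straight from the definition of an abelian category. The proof in \cite{Jor} builds an exact structure by Dyer's theorem \cite{Dyer}, constructs images by the octahedral axiom, and applies a characterisation of abelian categories among exact categories \cite[ex.\ 8.6(i)]{B}. None of this is needed. Closure under summands follows because idempotents split in an abelian category, and this removes the other use of \cite{IY}.

Thirdly, we read off $\Phi\Psi = \id$ from the identity $\Sigma\cA * \cA = \Sigma\cT * ( \Sigma\cF * \cT ) * \cF$. The argument in \cite{Jor} interchanges the roles of $\cA$ and $\cB$, and therefore requires $n \geqslant 4$.

The other ingredients are known, and are proved here for completeness. The kernels and cokernels in Section \ref{sec:criterion} are those of Be\u{\i}linson, Bernstein, and Deligne \cite[sec.\ 1.2]{BBD}, and the argument there is modelled on the standard proof that a heart is abelian. Lemma \ref{lem:summand} is a form of a splitting argument used throughout \cite{Jor}. Lemma \ref{lem:exchange} goes back to \cite{JorSMS}, see \cite[lems.\ 4.1 and 4.3(ii)]{Jor}, and its case $\cA * \Sigma\cF \subseteq \Sigma\cF * \cA$ is in Kortegaard \cite[lem.\ 2.6]{K}. The checks that $\cB$ is extension closed and satisfies $E_{n-1}$, that $\Psi$ is well defined, and that $\Phi$ preserves the order follow \cite[secs.\ 4 and 6]{Jor}. We know of no earlier proof of the tilting theorem other than the one in \cite{Jor}. Chen and Lin \cite[thm.\ 1.3]{CL} have an analogue for extended hearts, which assumes an ambient $t$-structure.

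\section{Setup}
\label{sec:setup}

We use the following conventions and standard facts.
\begin{itemize}
\setlength\itemsep{4pt}

  \item  Subcategories are full, closed under isomorphisms, and contain $0$. They are called {\em additive} if they are also closed under finite direct sums and direct summands.

  \item  The first two morphisms $x \to c \to y$ of a triangle form a {\em short triangle}. The subcategory $\cX * \cY$ consists of the middle terms of short triangles with $x \in \cX$ and $y \in \cY$. It contains $\cX$ and $\cY$. The subcategory $\cX$ is {\em extension closed} if $\cX * \cX = \cX$.

  \item  The operation $*$ commutes with $\Sigma$, and it is associative by the octahedral axiom \cite[lem.\ 1.3.10]{BBD}.

  \item  If $\cC( c,- )$ vanishes on $\cX$ and on $\cY$, then it vanishes on $\cX * \cY$. The same holds for $\cC( -,c )$.

  \item  An additive category is {\em abelian} if it has kernels and cokernels, each monomorphism is a kernel, and each epimorphism is a cokernel \cite[sec.\ VIII.3]{ML}.

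  \item  A {\em torsion pair} in a proper abelian subcategory $\cA$ is a pair of subcategories $\cT, \cF \subseteq \cA$ with $\cC( \cT,\cF ) = 0$ and $\cA = \cT * \cF$. By Definition \ref{def:proper} this is the usual notion of \cite{Dickson}. As usual,
\begin{equation}
\label{equ:perp}
  \cT = \{ a \in \cA \mid \cC( a,\cF ) = 0 \}
  \;\;,\;\;
  \cF = \{ a \in \cA \mid \cC( \cT,a ) = 0 \}.
\end{equation}
Hence $\cT$ is closed under quotients in $\cA$, $\cF$ is closed under subobjects in $\cA$, and both are extension closed in $\cC$.

\end{itemize}

\section{Lemmas on the operation $*$}
\label{sec:lemmas}

\begin{Lemma}
\label{lem:summand}
Let $\cX, \cY, \cZ$ be subcategories of $\cC$ with $\cY$ additive. If $c \in \cX * \cY * \cZ$ satisfies $\cC( \cX,c ) = 0 = \cC( c,\cZ )$, then $c \in \cY$.
\end{Lemma}

\begin{proof}
Choose short triangles $x \to c \xrightarrow{\mu} e$ and $y \to e \to z$ with $x \in \cX$, $y \in \cY$, $z \in \cZ$. Since $x \to c$ is zero, $\mu$ is a split monomorphism. Since $c \to e \to z$ is zero, $\mu$ factors through $y$. So $c$ is a direct summand of $y$.
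\end{proof}

\begin{Lemma}
\label{lem:exchange}
Let $\cA \subseteq \cC$ be proper abelian. If $\cX \subseteq \cA$ is closed under subobjects and $\cY \subseteq \cA$ is closed under quotients, then $\cY * \Sigma\cX \subseteq \Sigma\cX * \cY$.
\end{Lemma}

\begin{proof}
Each $c \in \cY * \Sigma\cX$ is the cone of a morphism $\alpha : x \to y$ with $x \in \cX$, $y \in \cY$. Factor $\alpha$ in $\cA$ as $x \twoheadrightarrow \Image\alpha \rightarrowtail y$. Short exact sequences are short triangles, so the two factors have cones $\Sigma\Ker\alpha \in \Sigma\cX$ and $\Coker\alpha \in \cY$. The octahedral axiom gives a short triangle $\Sigma\Ker\alpha \to c \to \Coker\alpha$.
\end{proof}

\section{Proof of Theorem \ref{thm:criterion}}
\label{sec:criterion}

\begin{proof}
[Proof of Theorem \ref{thm:criterion}]
Being extension closed, $\cB$ is closed under finite direct sums. Let $b$ denote an arbitrary object of $\cB$. A short triangle $x \to y \to z$ with terms in $\cB$ is a kernel--cokernel pair in $\cB$, by the long exact Hom sequences and $\cC( b,\Sigma^{-1}z ) = 0 = \cC( \Sigma x,b )$.

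Now let $\beta : x \to y$ be any morphism in $\cB$, with cone $c$. Condition $E_1$ gives exact sequences
\begin{gather*}
  0 \to \cC( b,\Sigma^{-1}c ) \to \cC( b,x ) \to \cC( b,y ), \\
  0 \to \cC( c,b ) \to \cC( y,b ) \to \cC( x,b ).
\end{gather*}
Since $c \in \cB * \Sigma\cB \subseteq \Sigma\cB * \cB$, there is a short triangle $\Sigma k \to c \to q$ with $k,q \in \cB$. It induces isomorphisms
\[
  \cC( b,k ) \cong \cC( b,\Sigma^{-1}c )
  \;\;,\;\;
  \cC( q,b ) \cong \cC( c,b ),
\]
because $\cC( b,\Sigma^{-j}q ) = 0 = \cC( \Sigma^jk,b )$ for $j = 1,2$ by $E_2$. Hence $k \to \Sigma^{-1}c \to x$ is a kernel of $\beta$ in $\cB$, and $y \to c \to q$ is a cokernel.

If $\beta$ is a monomorphism, then $k = 0$ and $c \cong q$. So the short triangle $x \to y \to c$ lies in $\cB$, and $\beta$ is a kernel. If $\beta$ is an epimorphism, then $q = 0$ and $\Sigma^{-1}c \cong k$. So the short triangle $\Sigma^{-1}c \to x \to y$ lies in $\cB$, and $\beta$ is a cokernel. Thus $\cB$ is abelian.

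We have seen that short triangles in $\cB$ are short exact. Conversely, a short exact sequence $x \xrightarrow{\beta} y \to z$ is isomorphic to the short triangle $x \xrightarrow{\beta} y \to c$, since $z$ and $c$ are both cokernels of the monomorphism $\beta$.

Finally, a direct summand in $\cC$ of an object $y \in \cB$ splits an idempotent endomorphism of $y$. This idempotent also splits in the abelian category $\cB$. Splittings are unique up to isomorphism, so the summand is in $\cB$.
\end{proof}

\section{Proof of Theorem \ref{thm:tilting}}
\label{sec:tilting}

\begin{proof}
[Proof of Theorem \ref{thm:tilting}]
$\Phi$ is well defined: Let $( \cT,\cF )$ be a torsion pair in $\cA$ and set $\cB = \Sigma\cF * \cT$. Then $\cB \subseteq \Sigma\cA * \cA$ and $\cA = \cT * \cF \subseteq \cB * \Sigma^{-1}\cB$.

Condition $E_{n-1}$ for $\cB$ can be tested on the groups $\cC( \Sigma^ju,v )$ where $1 \leqslant j \leqslant n-1$ and each of $u,v$ is in $\Sigma\cF$ or $\cT$. Such a group has the form $\cC( \Sigma^ma,a' )$ with $a,a' \in \cA$ and $0 \leqslant m \leqslant n$. If $m > 0$, it vanishes by $E_n$. The value $m = 0$ occurs only for $j = 1$, $u \in \cT$, $v \in \Sigma\cF$, and then the group vanishes since $\cC( \cT,\cF ) = 0$. So $\cB$ satisfies $E_{n-1}$, and in particular $E_2$.

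Lemma \ref{lem:exchange} gives
\begin{equation}
\label{equ:rules}
  \cT * \Sigma\cF \subseteq \Sigma\cF * \cT
  \;\;,\;\;
  \cA * \Sigma\cF \subseteq \Sigma\cF * \cA
  \;\;,\;\;
  \cT * \Sigma\cA \subseteq \Sigma\cA * \cT.
\end{equation}
The first inclusion shows $\cB * \cB \subseteq \Sigma\cF * \Sigma\cF * \cT * \cT = \cB$, so $\cB$ is extension closed. Moreover,
\begin{equation}
\label{equ:sorting}
\begin{aligned}
  \cB * \Sigma\cB
  & = \Sigma\cF * ( \cT * \Sigma^2\cF ) * \Sigma\cT \\
  & \stackrel{\rm (a)}{\subseteq} ( \Sigma\cF * \Sigma^2\cF ) * ( \cT * \Sigma\cT ) \\
  & \stackrel{\rm (b)}{\subseteq} ( \Sigma^2\cF * \Sigma\cA ) * ( \Sigma\cA * \cT ) \\
  & \stackrel{\rm (c)}{=} \Sigma^2\cF * \Sigma\cT * \Sigma\cF * \cT
  \; = \; \Sigma\cB * \cB,
\end{aligned}
\end{equation}
where
\begin{itemize}
\setlength\itemsep{4pt}

  \item[(a)]  holds because each triangle $t \to c \to \Sigma^2f \to \Sigma t$ with $t \in \cT$, $f \in \cF$ splits by $E_1$,

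  \item[(b)]  uses the last two inclusions in \eqref{equ:rules}, together with $\cF, \cT \subseteq \cA$,

  \item[(c)]  uses $\cA * \cA = \cA = \cT * \cF$.

\end{itemize}
By Theorem \ref{thm:criterion}, $\cB$ is proper abelian. Hence $\cB \in [ \cA,\Sigma\cA ]_{n-1}$.

$\Psi$ is well defined: Let $\cB \in [ \cA,\Sigma\cA ]_{n-1}$. There are no non-zero morphisms from $\cA \cap \cB$ to $\cA \cap \Sigma^{-1}\cB$, by $E_1$ for $\cB$. Each $a \in \cA$ sits in a short triangle $x \to a \to y$ with $x \in \cB$ and $y \in \Sigma^{-1}\cB$, and we must show $x,y \in \cA$. Rotating the triangle and using $\cB \subseteq \Sigma\cA * \cA$ gives
\begin{gather*}
  x \in \Sigma^{-2}\cB * \cA \subseteq \Sigma^{-1}\cA * \Sigma^{-2}\cA * \cA, \\
  y \in \cA * \Sigma\cB \subseteq \cA * \Sigma^2\cA * \Sigma\cA.
\end{gather*}
So $\cC( \Sigma\cA,x ) = 0 = \cC( y,\Sigma^{-1}\cA )$ by $E_3$ for $\cA$. Since $x \in \Sigma\cA * \cA$ and $y \in \cA * \Sigma^{-1}\cA$, Lemma \ref{lem:summand} with $\cZ = 0$, respectively $\cX = 0$, gives $x,y \in \cA$.

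$\Psi\Phi = \id$: If $\cB = \Phi( \cT,\cF )$, then $\cT \subseteq \cA \cap \cB$ and $\cF \subseteq \cA \cap \Sigma^{-1}\cB$. The opposite inclusions follow from \eqref{equ:perp} and $\cC( \cB,\Sigma^{-1}\cB ) = 0$.

$\Phi\Psi = \id$: Let $( \cT,\cF ) = \Psi( \cB )$ and $\cB' = \Phi( \cT,\cF )$. The extension closed subcategory $\cB$ contains $\Sigma\cF$ and $\cT$, so $\cB' \subseteq \cB$. On the other hand,
\[
  \cB \subseteq \Sigma\cA * \cA = \Sigma\cT * \cB' * \cF,
\]
and $\cC( \Sigma\cT,\cB ) = 0 = \cC( \cB,\cF )$ by $E_1$ for $\cB$. We know that $\cB'$ is additive, so Lemma \ref{lem:summand} gives $\cB \subseteq \cB'$.

The orders correspond: Let $\cB' = \Phi( \cT',\cF' )$ and $\cB = \Phi( \cT,\cF )$. If $\cF' \subseteq \cF$, then $\cT \subseteq \cT'$ by \eqref{equ:perp}, and
\begin{gather*}
  \cB' \subseteq \Sigma\cF * \cA = \cB * \cF \subseteq \cB * \Sigma^{-1}\cB, \\
  \cB \subseteq \Sigma\cA * \cT' = \Sigma\cT' * \cB' \subseteq \Sigma\cB' * \cB'.
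\end{gather*}
So $\cB' \preccurlyeq \cB$. Conversely, if $\cB' \preccurlyeq \cB$, then $\Sigma\cF' \subseteq \cB * \Sigma^{-1}\cB$ while $\Sigma\cT \subseteq \Sigma\cB$. Condition $E_2$ for $\cB$ gives $\cC( \Sigma\cT,\Sigma\cF' ) = 0$, so $\cF' \subseteq \cF$ by \eqref{equ:perp}. Thus the bijection $\Phi$ identifies $\sqsubseteq$ with $\preccurlyeq$, which is therefore a partial order on the interval.
\end{proof}

\begin{Remark}
\label{rmk:extensions}
Closure under extensions is necessary both for $\cA$ and for the members of the interval. Let $\Lambda$ be the path algebra over a field of a quiver of type $A_2$, label its simple modules so that $\Ext^1( s,s' ) \neq 0$, and let $\cC$ be the bounded derived category of $\mod\Lambda$. The semisimple category $\cS = \add( s \oplus s' )$ satisfies $E_\infty$ and every part of Definition \ref{def:proper} except closure under extensions.

If $\cS$ were allowed as $\cA$, the torsion pair $( \add s,\add s' )$ would have tilt $\add( \Sigma s' \oplus s )$. This category is not abelian, since a non-zero morphism $s \to \Sigma s'$ is monic and epic in it without being invertible.

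If $\cS$ were allowed in an interval, it would lie in $[ \cA,\Sigma\cA ]_\infty$ for $\cA = \add( s \oplus \Sigma^{-1}s' )$, which is proper abelian and satisfies $E_\infty$. But $\Phi\Psi( \cS ) = \add s' * \add s = \mod\Lambda \neq \cS$.
\end{Remark}

\end{document}
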